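\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Imu}{\mathbb{I}}
\newcommand{\Hen}{\mathbb{H}}
\newcommand{\hen}{\mathrm{h}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Hm}{{\mathsf{H}}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Cbc}{C^{\mathrm{bc}}_K}
\newcommand{\Cco}{C^{\mathrm{co}}_K}
\newcommand{\bv}{\boldsymbol{b}}
\newcommand{\ev}{\boldsymbol{e}}
\newcommand{\fv}{\boldsymbol{f}}
\newcommand{\hv}{\boldsymbol{h}}
\newcommand{\nv}{\boldsymbol{n}}
\newcommand{\sv}{\boldsymbol{s}}
\newcommand{\uv}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\wv}{\boldsymbol{w}}
\newcommand{\xv}{\boldsymbol{x}}
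\newcommand{\yv}{\boldsymbol{y}}
\newcommand{\zv}{\boldsymbol{z}}

\begin{document}
\sloppy
\title{The Capacity of the MISO Channel with Feedback: What Is a Massive Array Worth?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Rayleigh block fading channel with $M$ transmit antennas, coherence length $T$, average power $P$, noiseless output feedback, and no prior channel knowledge at either end. We show that $M$ antennas give exactly the same capacity as $\min\{M,T\}$ antennas. This proves Chen's conjecture on the beamforming gain. We then determine the capacity to within an absolute constant for all $M$, all $T\ge2$ and all $P$, and to within $o(1)$ when $P$ is fixed and $\min\{M,T\}\to\infty$. For $M\ge 2T/3$ the capacity is $\log T+c^\star(P)+o(1)$, with $c^\star$ explicit. The asymptotic result extends to the $K$-user broadcast channel and proves Chen's conjecture for that channel too. All converses hold for arbitrary nonlinear feedback codes.
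\end{abstract}

\section{Introduction}

A transmitter that knows the channel can use $M$ antennas to multiply the received power by about $M$. In a frequency-division system this knowledge has to be learned from feedback, and it expires after $T$ channel uses. Learning takes power, and the probing signals disturb the data. This raises the following question: \emph{how much of the array gain is left once the learning has been paid for?}

Chen \cite{Chen} studied this question for the multiple-input single-output (MISO) block fading channel with noiseless output feedback. Put $N=\min\{M,T\}$. Under an average power constraint, the bounds of \cite{Chen} are
\begin{equation}\label{eq:old}
\log N-\log\log N-O_P(1)\ \le\ C\ \le\ 2\log(4+3N)+\log(1+4P).
\end{equation}
For $T=M^\alpha$, they place the beamforming gain between $\min\{\alpha,1\}$ and $\min\{2\alpha,1\}$. Chen proved that the lower value is correct under a fourth moment constraint, and conjectured that it is correct under the average power constraint. He also conjectured that the sum beamforming gain of the $K$-user broadcast channel is $K\min\{\alpha,1\}$.

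In this work we prove both conjectures, and we go on to the capacity itself. We find it within an absolute constant, uniformly in $M$, $T\ge2$ and $P$. For a large array at fixed power we find its exact constant term. Neither the factor $2$ nor the term $\log\log N$ in \eqref{eq:old} is present in the answer.

{\bf Related works:} The closest work is \cite{Chen}, and we know of no later improvement of \eqref{eq:old}. We take from it the model and the Gaussian form of the channel posterior under feedback. Santipach and Honig \cite{SH} optimized dedicated training and quantized feedback at a fixed ratio $T/M$. Their model also charges for the feedback time, and their MISO rate is $\log M-2\log\log M+O(1)$. They list the capacity with feedback and no channel knowledge as an open problem. Training-based broadcast schemes are analyzed in \cite{CJKR}. Kramer \cite{Kramer} expressed the capacity of channels with in-block memory as an optimization over code functions; our block strategies are of this kind.

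Without feedback, Marzetta and Hochwald \cite{MH} showed that antennas beyond the $T$th do not increase capacity, and Zheng and Tse \cite{ZT} found the high-power behavior. Our Theorem~\ref{thm:red} is the feedback version of the result of \cite{MH}. Its proof conditions a Gaussian vector on adaptively chosen directions, a device familiar from other fields (cf.~\cite{BM}). Bounding an output entropy with a test density is the duality method of Lapidoth and Moser \cite{LM}. Superimposing pilots on data is also an established idea (cf.~\cite{UVV,Pastore}). Here the pilots serve the transmitter, which knows the data and can remove them from the feedback.

Section~\ref{sec:model} gives the model and Section~\ref{sec:main} the results. The converses occupy Sections~\ref{sec:red}--\ref{sec:conv2}, and Section~\ref{sec:ach} treats achievability. Section~\ref{sec:concl} concludes, and the lemmas are proved in the appendices. Logarithms are natural and rates are in nats. We write $\Imu$, $\Hen$ and $\hen$ for mutual information, entropy and differential entropy, $(\bullet)^\Hm$ for the conjugate transpose, $\ev_i$ for the $i$th standard basis vector, and $x^+=\max\{x,0\}$. Integrals without limits are over $[0,1]$. Throughout,
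\[
N=\min\{M,T\},\qquad \nu=\frac NT,\qquad g(x)=\frac{x}{1+x}.
\]

\section{System model}\label{sec:model}

There are $M\ge1$ transmit antennas and $K$ receive antennas. Within a block, the outputs are
\[
y_{k,t}=\xv_t^\Hm\hv_k+z_{k,t},\qquad k=1,\dots,K,\quad t=1,\dots,T .
\]
The vectors $\hv_k\sim\CN(0,I_M)$ and the noises $z_{k,t}\sim\CN(0,1)$ are independent, are drawn afresh in each block, and are not revealed to any terminal. Each input is a function of the messages and of all earlier outputs. A code of length $n$, a multiple of $T$, must have expected total input energy at most $nP$.

For $K=1$ this is the channel of \cite{Chen}, up to conjugation of the input. We denote its capacity by $C$ and omit the index $k$. For general $K$, let $\Cbc$ be the sum capacity when the receive antennas are separate users with independent messages. Let $\Cco$ be the capacity when they belong to one receiver. Then $\Cbc\le\Cco$, and both equal $C$ when $K=1$.

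\subsection{Beamforming gain}
Let $M\to\infty$ with $P$ and $K$ fixed and $\log T/\log M\to\alpha\ge0$. Following \cite{Chen}, the beamforming gain $b(\alpha)$ is the upper limit of $C/\log M$. The sum beamforming gain is the upper limit of $\Cbc/\log M$.

\subsection{Block strategies}
A \emph{block strategy} consists of a random variable $U$, independent of the fading and noise of one block, and inputs $\xv_1,\dots,\xv_T$ with $\sum_t\E\|\xv_t\|^2\le TP$. The input $\xv_t$ must be $\Fc_{t-1}$-measurable, where $\Fc_t$ is generated by $U$ and the outputs up to time $t$. We write $\yv$ for all $KT$ outputs, and
\[
S_t=\sum_{i\le t}\xv_i\xv_i^\Hm,\qquad S=S_T,\qquad \hat\hv_{k}(t)=\E[\hv_k\mid\Fc_t].
\]
A strategy is \emph{triangular} if it uses $N$ antennas and each $\xv_t$ is supported on the first $\min\{t,N\}$ of them.

\section{Main results}\label{sec:main}

The first result is an exact identity.

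\begin{theorem}[Number of antennas]\label{thm:red}
For all $M,T,K$ and $P$, the capacities $\Cbc$ and $\Cco$ are unchanged when $M$ is replaced by $N$. Moreover,
\begin{equation}\label{eq:simple}
\Cco\le K\log(1+N)+K\log(1+P).
\end{equation}
\end{theorem}

The second result covers all powers. Define
\[
\phi_1=\log N,\qquad \phi_{\ell+1}=\log(1+\nu\phi_\ell),\qquad
\Delta=\min_{\ell\ge1}\Bigl\{\frac{\ell}{T}\log(1+P)+\phi_\ell\Bigr\}.
\]

\begin{theorem}[Capacity within a constant]\label{thm:gap}
For all $M\ge1$, $T\ge2$ and $P>0$,
\[
F-13\le C\le F+11,\qquad\text{where}\quad F=\log\bigl(1+P\min\{M,T,TP\}\bigr)-\Delta .
\]
\end{theorem}

The integer $\ell$ is the number of beams used in a block. Each beam has an unknown complex gain, which costs about $\log(1+P)$ nats per block. The term $\phi_\ell$ is the loss from having only $\ell$ beams, since the early beams must be chosen when little is known.

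\begin{remark}
The iterated logarithms cannot be absorbed into the constant. Take $M\ge T$ and $P=e^T-1$. The sequence $\ell+\phi_\ell$ decreases as long as $\phi_\ell>3$, so $\Delta$ is within $3$ of the first $\ell$ with $\phi_\ell\le3$. Hence
\[
C=\log(PT)-\log^*T+O(1),
\]
where $\log^*T$ is the number of logarithms needed to bring $T$ below $1$. The excluded case $T=1$ reduces by Theorem~\ref{thm:red} to the memoryless single-antenna channel. There feedback does not help, and $C=\log\log P+O(1)$ at high power \cite{LM}.
\end{remark}

The third result removes the gap for a large array. For an integrable function $p:[0,1]\to[0,\infty)$, called a \emph{pilot profile}, put $G(\theta)=\int_0^\theta g(p)$. Given $\beta\in[0,1]$, call $p$ \emph{admissible} if $\int\log G>-\infty$ and $\beta\int p<P$. Define
\begin{equation}\label{eq:Phi}
\Phi(p)=\beta\!\int\!\log G+(1-\beta)\log G(1)+\log\Bigl(P-\beta\!\int\! p\Bigr)-\beta\!\int\!\log(1+p),
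\end{equation}
and let $c(P,\beta)$ be the supremum of $\Phi$ over admissible profiles. The first two terms measure the gain learned so far, the third the power left for data, and the fourth the interference from the pilots. Clearly $c(P,\beta)\le c(P,0)=\log P$. The profile $p\equiv P/2$ shows that $c(P,\beta)$ is bounded below uniformly in $\beta$.

\begin{theorem}[Exact asymptotics]\label{thm:exact}
Fix $P>0$ and $K\ge1$. If $N\to\infty$ and $N/T\to\beta\in[0,1]$, then both $\Cbc$ and $\Cco$ equal
\[
K\log\frac NK+K\,c(P,\beta)+o(1).
\]
In particular, $C=\log N+c(P,\beta)+o(1)$.
\end{theorem}

\begin{proposition}[Explicit constant]\label{prop:closed}
For $2/3\le\beta\le1$ we have $c(P,\beta)+\log\beta=c^\star(P)$, where
\[
c^\star(P)=\min_{\mu>0}\Bigl\{\mu P-2-\log\mu-\log\Bigl(3+\mu+2\mu\int_0^\infty e^{-v-\mu v^2}dv\Bigr)\Bigr\}.
\]
Hence $C=\log T+c^\star(P)+o(1)$ as $T\to\infty$ with $M\ge2T/3$. Moreover,
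\[
c^\star(P)=\log\frac{P}{3e}+o(1)\ \ (P\to\infty),\qquad c^\star(P)=\log\frac{P^2}{4}+o(1)\ \ (P\to0).
\]
\end{proposition}

Proposition~\ref{prop:closed} is proved in Appendix~\ref{app:closed}. The two conjectures of \cite{Chen} now follow.

\begin{corollary}[Beamforming gain]
Under the average power constraint, $b(\alpha)=\min\{\alpha,1\}$ for all $\alpha\ge0$. The sum beamforming gain of the $K$-user broadcast channel is $K\min\{\alpha,1\}$.
\end{corollary}
\begin{proof}
We have $\log N/\log M\to\min\{\alpha,1\}$, so \eqref{eq:simple} gives the upper bound. For $\alpha>0$, Theorem~\ref{thm:exact} gives the lower bound along every subsequence on which $N/T$ converges.
\end{proof}

\section{Converse: reduction of the number of antennas}\label{sec:red}

This section proves Theorem~\ref{thm:red}. The following lemma, proved in Appendix~\ref{app:block}, is used in all three converses.

\begin{lemma}\label{lem:block}
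We have $\Cco\le\sup\Imu(U;\yv)/T$, where the supremum is over block strategies. Every block strategy with $M$ antennas satisfies
\begin{align}
\Imu(U;\yv)&=\hen(\yv)-KT\log(\pi e)-K\,\E\log\det(I+S),\label{eq:mi}\\
\E\|\hat\hv_k(t)\|^2&=\E\tr g(S_t),\label{eq:gain}\\
y_{k,i}&=\xv_i^\Hm\hat\hv_k(t)+\E[z_{k,i}\mid\Fc_t]\qquad(i\le t),\label{eq:smooth}\\
\E|\hat\hv_k(t)^\Hm\hat\hv_l(t)|&\le\sqrt M\qquad(k\ne l).\label{eq:orth}
\end{align}
\end{lemma}

\subsection{Step 1: rotate the antennas adaptively}
Given a block strategy, construct orthonormal vectors $\bv_1,\dots,\bv_N$ by the Gram--Schmidt procedure applied to $\xv_1,\dots,\xv_N$. If $\xv_t$ already lies in the span of $\bv_1,\dots,\bv_{t-1}$, use in its place the first standard basis vector outside that span. Then $\bv_t$ is $\Fc_{t-1}$-measurable, and
\[
\xv_t\in\operatorname{span}\{\bv_i:i\le\min\{t,N\}\}\qquad\text{for all }t\le T .
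\]
(If $t>N$, then $N=M$ and the $\bv_i$ form a basis.) Let $\xv_t'$ and $\hv_k'$ be the vectors in $\mathbb C^N$ with coordinates $\bv_i^\Hm\xv_t$ and $\bv_i^\Hm\hv_k$. The coordinates of $\xv'_t$ with $i>t$ vanish, so $\xv_t'$ is $\Fc_{t-1}$-measurable. Also
\[
\|\xv'_t\|=\|\xv_t\|,\qquad y_{k,t}=(\xv'_t)^\Hm\hv'_k+z_{k,t}.
\]

We claim that the $\hv_k'$ are independent $\CN(0,I_N)$ vectors, independent of $U$ and the noises. Condition on $U$, all the noises, and the first $i<N$ coordinates of every $\hv'_k$. This determines the outputs up to time $i$, and hence $\bv_1,\dots,\bv_{i+1}$. Suppose that, under this conditioning, the projections of the $\hv_k$ onto $\{\bv_1,\dots,\bv_i\}^\perp$ are independent standard Gaussian vectors of that space. This holds for $i=0$. Their components along $\bv_{i+1}$ are then independent $\CN(0,1)$ variables, independent of the remaining components. So the supposition holds for $i+1$, and the claim follows by induction.

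Thus $(\xv'_t)$ is a triangular strategy with the same joint law of $U$, the outputs and the input norms. Apply this to each block of a code, with $U$ consisting of the messages and the outputs of earlier blocks. The result is an $N$-antenna code with the same power and error probability. Conversely, antennas can always be left unused. This proves the first part of Theorem~\ref{thm:red}. \emph{In all converses we may now assume that the strategy is triangular.}

\subsection{Step 2: reveal the reduced channel}
Let $H=(\hv_1,\dots,\hv_K)$, which now has $N$ rows. Since $U$ is independent of $H$,
\[
\Imu(U;\yv)\le\hen(\yv\mid H)-KT\log(\pi e)
\le\sum_{k,t}\E\log\bigl(1+\|\hv_k\|^2\,\E[\|\xv_t\|^2\mid H]\bigr).
\]
The inequality $1+ab\le(1+a)(1+b)$ for $a,b\ge0$ and Jensen's inequality give \eqref{eq:simple}.

\section{Converse: the constant-gap bound}\label{sec:conv1}

This section proves the upper bound in Theorem~\ref{thm:gap}. Here $K=1$ and $T\ge2$. Put $N_P=\min\{N,TP\}$ and $\ell_\star=\lfloor\sqrt T\rfloor$, so that $1\le \ell_\star\le T/2$.

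{\bf Roadmap of the proof:}
\begin{itemize}
\item \emph{Step 1} marks the times at which the input takes a substantially new direction. A genie reveals them.
\item \emph{Step 2} charges each marked time to the determinant in \eqref{eq:mi}.
\item \emph{Step 3} shows that the array gain is at most of the order of the last marked time.
\item \emph{Step 4} combines these bounds, and \emph{Step 5} treats $P<1$.
\end{itemize}
We use two lemmas, proved in Appendix~\ref{app:two}.

\begin{lemma}\label{lem:ent}
A random vector $\vv\in\mathbb C^m$ with a density and finite second moment satisfies
\[
\hen(\vv)\le m\log(\pi e)+(m+1)\,\E\log(1+\|\vv\|^2/m).
\]
\end{lemma}

\begin{lemma}\label{lem:phi}
(a) The sequence $\phi_\ell$ is nonnegative and nonincreasing, and $\phi_{\ell_\star}\le2$.

(b) Let $1\le t_1<\dots<t_J<t_{J+1}=T+1$ be integers, and let $n_j=\min\{N,\max\{t_j-1,1\}\}$. Put $a(t)=T+\log N$ for $t<t_1$, and $a(t)=\log(N/n_j)$ for $t_j\le t<t_{j+1}$. Then $\sum_{t=1}^Ta(t)\ge T\phi_J$.
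\end{lemma}

\subsection{Step 1: define the genie}
Let $r$ be the least integer for which $Q=(1+P)e^r$ is at least $1+\tr S/T$. Then $Q/e<1+\tr S/T$, and so
\begin{equation}\label{eq:r}
\E r^+\le\E e^{r-1}\le1 .
\end{equation}
Let $t_1$ be the first time with $1+\|\xv_t\|^2\ge Qe^{-T}/N$. It exists because $\max_t(1+\|\xv_t\|^2)>Q/e$. Given $t_1,\dots,t_j$, put $V_j=\operatorname{span}\{\xv_{t_1},\dots,\xv_{t_j}\}$, and let $t_{j+1}$ be the first later time with
\[
1+\dist(\xv_t,V_j)^2\ge Q/N .
\]
Stop when there is no such time. Let $J$ be the number of marked times, and put $t_{J+1}=T+1$.

The genie is $W=(r,\{t_1,\dots,t_J\})$. Comparing the law of $r$ with the distribution $2^{-|r|}/3$ on the integers gives
\begin{equation}\label{eq:genie}
\Hen(W)\le T\log2+\log3+\E|r| .
\end{equation}

\subsection{Step 2: bound the determinant}
Put $\ell=\min\{J,\ell_\star\}$ and $V_0=\{0\}$. The matrix $(I+\sum_{i<j}\xv_{t_i}\xv_{t_i}^\Hm)^{-1}$ dominates the projection onto $V_{j-1}^\perp$. By the matrix determinant lemma,
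\[
\det(I+S)\ge\prod_{j=1}^{\ell}\bigl(1+\dist(\xv_{t_j},V_{j-1})^2\bigr)\ge e^{-T}(Q/N)^\ell .
\]
Since $\ell\log N\le\sqrt T\log T\le T$, we obtain
\begin{equation}\label{eq:det}
\log\det(I+S)\ge\ell\log Q-2T .
\end{equation}

\subsection{Step 3: bound the output entropy}
Let $\Xi=\max_{n\le N}\frac1n\sum_{i\le n}|h_i|^2$. These averages form a reverse martingale. Doob's $L^2$ inequality gives $\E\Xi^2\le4\E|h_1|^4=8$, so $\E\Xi\le3$.

With $a(t)$ and $n_j$ as in Lemma~\ref{lem:phi}, put $\sigma_t^2=QNe^{-a(t)}$. This is a function of $W$. For $t<t_1$ we have $\sigma_t^2=Qe^{-T}$, and
\[
|y_t|^2\le(1+\|\xv_t\|^2)(\|\hv\|^2+|z_t|^2)\le\sigma_t^2(\Xi+|z_t|^2).
\]
For $t_j\le t<t_{j+1}$ we have $\sigma_t^2=Qn_j\ge Q\ge1$. By triangularity, the projection of $\xv_t$ onto $V_j$ is supported on the first $\min\{t_j,N\}\le2n_j$ antennas. The remaining part of $\xv_t$ has squared norm at most $Q/N$. Therefore
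\[
|y_t|^2\le3\bigl(2n_j\Xi\|\xv_t\|^2+Q\Xi+|z_t|^2\bigr)
\le3\sigma_t^2\bigl(2\Xi\|\xv_t\|^2/Q+\Xi+|z_t|^2\bigr).
\]
These bounds hold for every realization, as does $\sum_t\|\xv_t\|^2\le TQ$. Hence
\[
\E\sum_t|y_t|^2/\sigma_t^2\le3T(3\E\Xi+1)\le30T .
\]
Given $W$, use the test density $\prod_t\CN(0,30\sigma_t^2)$. By Lemma~\ref{lem:phi}, $\sum_ta(t)\ge T\phi_J\ge T(\phi_\ell-2)$. It follows that
\begin{equation}\label{eq:out}
\hen(\yv\mid W)\le T\log(30\pi e)+\E\sum_t\log\sigma_t^2
\le T\log(30\pi e)+T\,\E[\log(QN)-\phi_\ell+2].
\end{equation}

\subsection{Step 4: combine the bounds}
Since $1\le T-\ell\le T-1$,
\[
(T-\ell)\log Q+|r|\le(T-\ell)\log(1+P)+Tr^+ .
\]
Insert $\hen(\yv)\le\hen(\yv\mid W)+\Hen(W)$ and \eqref{eq:r}--\eqref{eq:out} into \eqref{eq:mi}. This gives
\begin{align*}
\frac{\Imu(U;\yv)}T&\le\log\bigl((1+P)N\bigr)-\E\Bigl[\frac\ell T\log(1+P)+\phi_\ell\Bigr]+\log60+5+\frac{\log3}{T}\\
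&\le\log\bigl((1+P)N\bigr)-\Delta+10 .
\end{align*}
If $P\ge1$, then $N_P=N$ and $(1+P)N\le2PN$. Thus $C\le F+11$.

\subsection{Step 5: the case $P<1$}
Put $\hat\hv=\hat\hv(T)$ and $\hat\zv=\E[\zv\mid\Fc_T]$. Then $\E\|\hat\zv\|^2\le T$, and \eqref{eq:gain} gives $\E\|\hat\hv\|^2\le N_P$. By \eqref{eq:smooth}, $\|\yv\|^2\le2\|\hat\hv\|^2\tr S+2\|\hat\zv\|^2$. Hence
\[
1+\frac{\|\yv\|^2}T\le\Bigl(1+\frac{\tr S}{TP}\Bigr)\Bigl(1+2P\|\hat\hv\|^2+\frac{2\|\hat\zv\|^2}T\Bigr).
\]
Equation \eqref{eq:mi}, Lemma~\ref{lem:ent}, Jensen's inequality and $PN_P\le T$ give
\[
C\le(1+1/T)\log\bigl(6(1+PN_P)\bigr)\le\log(1+PN_P)+4 .
\]
The choice $\ell=\ell_\star$ shows that $\Delta\le3$. So $C\le F+7$ in this case.

\section{Converse: the large-array limit}\label{sec:conv2}

This section proves the upper bound on $\Cco$ in Theorem~\ref{thm:exact}. All error terms are uniform over triangular strategies.

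{\bf Roadmap of the proof:} Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $S$, with $\lambda_i=0$ for $i>N$.
\begin{itemize}
\item \emph{Step 1} cuts the block into about $\sqrt N$ segments.
\item \emph{Step 2} shows that the energy which enjoys an array gain is accounted for by $O(\sqrt N)$ eigenvalues.
\item \emph{Step 3} reads the other eigenvalues as a pilot profile, and \emph{Step 4} passes to the limit.
\end{itemize}

\subsection{Step 1: cut the block into segments}
Put $m=\lceil\sqrt N\rceil$, $J=\lceil N/m\rceil$ and $\epsilon=N^{-1/4}$. Let $t_j=jm$ for $0\le j<J$, and $t_J=T$. Segment $j$ consists of the $m_j=t_j-t_{j-1}$ times in $(t_{j-1},t_j]$. Let $X_j$ be the matrix whose columns are its inputs, and let $\yv_{k,j}$ be its output vector at antenna $k$.

We have $1+\|\yv_{k,j}\|^2\le(1+2\tr S)(1+\|\hv_k\|^2)(1+2\sum_t|z_{k,t}|^2)$. So $\E\log(1+\|\yv_{k,j}\|^2)=O(\log T)$. Since $J\log T=o(T)$, subadditivity of entropy, Lemma~\ref{lem:ent} and \eqref{eq:mi} give
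\begin{equation}\label{eq:seg}
\frac{\Imu(U;\yv)}{KT}\le\sum_{k,j}\frac{m_j}{KT}\,\E\log\Bigl(1+\frac{\|\yv_{k,j}\|^2}{m_j}\Bigr)-\frac1T\sum_i\E\log(1+\lambda_i)+o(1).
\end{equation}

\subsection{Step 2: separate the gain from the data energy}
We use the estimate at the \emph{end} of each segment, $\hat\hv_{k,j}=\hat\hv_k(t_j)$. By \eqref{eq:smooth},
\[
\yv_{k,j}=X_j^\Hm\hat\hv_{k,j}+\hat\zv_{k,j},\qquad\E\|\hat\zv_{k,j}\|^2\le m_j .
\]
Define
\[
\Gamma_{k,j}=\|\hat\hv_{k,j}\|^2+\epsilon N,\qquad
\eta_j=\sum_{k\ne l}\frac{|\hat\hv_{k,j}^\Hm\hat\hv_{l,j}|}{\epsilon N},\qquad
Q_{k,j}=\frac{\|X_j^\Hm\hat\hv_{k,j}\|^2}{(1+\eta_j)\Gamma_{k,j}} .
\]
By \eqref{eq:orth} with $N$ antennas, $\E\eta_j\le K^2\epsilon$.

Let $\Pi$ be the projection onto the span of all $KJ$ vectors $\hat\hv_{k,j}$. For fixed $j$, the Gram matrix of the vectors $\vv_k=\hat\hv_{k,j}/\sqrt{\Gamma_{k,j}}$ has norm at most $1+\eta_j$. Hence $\sum_k\vv_k\vv_k^\Hm\preceq(1+\eta_j)\Pi$, and
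\begin{equation}\label{eq:kyfan}
\sum_{k,j}Q_{k,j}\le\tr(\Pi S)\le\lambda_1+\dots+\lambda_{KJ}.
\end{equation}
Next put $\zeta_{k,j}=\bigl(1+\|\hat\zv_{k,j}\|^2/(\epsilon m_j)\bigr)/(\epsilon N)$, so that $\E\zeta_{k,j}\le2\epsilon^2$. The inequality $(a+b)^2\le(1+\epsilon)(a^2+b^2/\epsilon)$ gives
\[
1+\frac{\|\yv_{k,j}\|^2}{m_j}\le(1+\epsilon)(1+\eta_j)\,\Gamma_{k,j}\Bigl(\frac{Q_{k,j}}{m_j}+\zeta_{k,j}\Bigr).
\]
Take logarithms and apply Jensen's inequality to each factor separately. The first sum in \eqref{eq:seg} is then at most
\begin{equation}\label{eq:split}
\sum_{k,j}\frac{m_j}{KT}\log\E\Gamma_{k,j}+\log\Bigl(\frac{1}{KT}\sum_{i\le KJ}\E\lambda_i+2\epsilon^2\Bigr)+o(1),
\end{equation}
where we used \eqref{eq:kyfan}.

\subsection{Step 3: extract a pilot profile}
Define a nonincreasing step function $p_N$ by
\[
g(p_N(\theta))=\E\,g(\lambda_{KJ+i})\qquad\text{for }(i-1)/N<\theta\le i/N,\quad 1\le i\le N,
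\]
and put $G_N(\theta)=\int_0^\theta g(p_N)$. Both $x$ and $\log(1+x)$ are convex functions of $g(x)$. Jensen's inequality and the power constraint therefore give
\begin{equation}\label{eq:costs}
\frac1T\sum_{i\le KJ}\E\lambda_i\le P-\nu\!\int\! p_N,\qquad
\frac1T\sum_i\E\log(1+\lambda_i)\ge\nu\!\int\!\log(1+p_N).
\end{equation}
The matrix $S_{t_j}\preceq S$ has rank at most $\min\{t_j,N\}$. By \eqref{eq:gain} and monotonicity of eigenvalues,
\[
\E\Gamma_{k,j}\le\epsilon N+KJ+N\,G_N\bigl(\min\{t_j,N\}/N\bigr).
\]
Every $t$ in segment $j$ satisfies $\min\{t_j,N\}\le t+m$, and $G_N$ is nondecreasing and $1$-Lipschitz. Put $\delta=\epsilon+(KJ+m+1)/N=o(1)$. Then \eqref{eq:seg}, \eqref{eq:split} and \eqref{eq:costs} yield
\begin{align}
\frac{\Imu(U;\yv)}{KT}-\log\frac NK\le{}&\nu\!\int\!\log(G_N+\delta)+(1-\nu)\log(G_N(1)+\delta)\notag\\
&+\log\Bigl(P-\nu\!\int\! p_N+2K\epsilon^2\Bigr)-\nu\!\int\!\log(1+p_N)+o(1).\label{eq:final}
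\end{align}

\subsection{Step 4: pass to the limit}
Since $G_N\le1$, the right side of \eqref{eq:final} is at most $\log P+o(1)$. This settles $\beta=0$.

Let $\beta>0$, and consider any sequence of strategies. Pass to a subsequence along which the right side of \eqref{eq:final} tends to its upper limit. By Helly's selection theorem, along a further subsequence the monotone functions $p_N$ converge pointwise on $(0,1]$ to some $p$ with values in $[0,\infty]$. Then $G_N\to G$ pointwise, where $g(\infty)=1$. Fatou's lemma gives
\begin{gather*}
\limsup\int\log(G_N+\delta)\le\int\log G,\\
\liminf\int p_N\ge\int p,\qquad\liminf\int\log(1+p_N)\ge\int\log(1+p).
\end{gather*}
All terms on the right of \eqref{eq:final} are bounded above. Hence the limit is at most $\Phi(p)$ if $p$ is admissible, and is $-\infty$ otherwise. In both cases it is at most $c(P,\beta)$, as required.

\section{Achievability}\label{sec:ach}

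One scheme, with two choices of parameters, gives the lower bounds in Theorems~\ref{thm:gap} and~\ref{thm:exact}. It sends data on the antennas already learned while it probes new ones.

\subsection{Data transmission}
The block contains segments of lengths $m_1,m_2,\dots$. Each segment $j$ except the last has a pilot power $p_j>0$ and a list $A_j$ of $m_j$ antennas. The lists are disjoint subsets of $\{2,\dots,N\}$. The last segment has no pilots, and its $p_j$ is zero.

In segment $j$, user $l$ has a data vector $\sv_{l,j}\sim\CN(0,I_{m_j})$. These vectors are independent, and together they form $U$. At the $i$th time of the segment, the transmitter sends
\[
\sqrt q\sum_{l=1}^K\overline{s_{l,j}(i)}\,\wv_{l,j}+\sqrt{p_j}\,\ev_{A_j(i)} .
\]
The beams $\wv_{l,j}$ are computed before the segment from earlier data and outputs. They are supported on $\{1\}\cup A_1\cup\dots\cup A_{j-1}$. User $k$ receives
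\begin{equation}\label{eq:rx}
\yv_{k,j}=\sqrt q\sum_l(\wv_{l,j}^\Hm\hv_k)\sv_{l,j}+\sqrt{p_j}\,\hv_{k,A_j}+\zv_{k,j}.
\end{equation}

\subsection{Training through the feedback}
Let $\Pi_j$ be the projection onto $\{\sv_{1,j},\dots,\sv_{K,j}\}^\perp$. Its rank is $(m_j-K)^+$ almost surely. The transmitter computes
\begin{equation}\label{eq:est}
\frac{\sqrt{p_j}}{1+p_j}\Pi_j\yv_{k,j}=\frac{\sqrt{p_j}}{1+p_j}\Pi_j\bigl(\sqrt{p_j}\,\hv_{k,A_j}+\zv_{k,j}\bigr).
\end{equation}
The right side does not involve the beams. Given $U$, it is a Gaussian minimum mean square error estimate of $\hv_{k,A_j}$, with covariance $g(p_j)\Pi_j$ and an independent error.

Let $\fv_{k,j}\in\mathbb C^N$ carry the estimates \eqref{eq:est} on $A_1,\dots,A_{j-1}$ and zeros elsewhere. Put $\uv_{k,j}=\fv_{k,j}/\|\fv_{k,j}\|$, or $\uv_{k,j}=\ev_1$ if $\fv_{k,j}=0$. We obtain three facts.
\begin{itemize}
\item[(i)] $\|\fv_{k,j}\|^2$ is distributed as a sum of independent exponential variables, of which $(m_i-K)^+$ have mean $g(p_i)$, for each $i<j$.
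\item[(ii)] Given $U$ and $\fv_{k,j}$, the gain $\uv_{k,j}^\Hm\hv_k$ is proper complex Gaussian with mean $\|\fv_{k,j}\|$ and variance at most $1$.
\item[(iii)] For $l\ne k$, the vector $\uv_{l,j}$ is independent of $\hv_k$, so $\uv_{l,j}^\Hm\hv_k\sim\CN(0,1)$.
\end{itemize}

\subsection{Rate analysis}
The following lemma is proved in Appendix~\ref{app:rate}.

\begin{lemma}\label{lem:rate}
Let $\sv,\zv\sim\CN(0,I_m)$, and let $\sv$, $\zv$ and $(a,\nv)\in\mathbb C\times\mathbb C^m$ be independent. Suppose $\E|a|^2<\infty$, $\E[\bar a\nv]=0$ and $\E[\nv\nv^\Hm]\preceq(\sigma^2-1)I$. Then
\[
\Imu(\sv;a\sv+\nv+\zv)\ge m\,\E\log\frac{1+|a|^2}{\sigma^2}-\log(1+m\E|a|^2).
\]
\end{lemma}

The gains $\wv_{l,j}^\Hm\hv_k$ are independent of the data and noise of segment $j$ and of the fading on $A_j$. So the lemma applies to \eqref{eq:rx}, with
\[
a_{k,j}=\sqrt q\,\wv_{k,j}^\Hm\hv_k,\qquad\sigma_{k,j}^2=1+p_j+q\sum_{l\ne k}\E|\wv_{l,j}^\Hm\hv_k|^2 .
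\]
Repeating the strategy in every block gives a memoryless channel from the data to the outputs. With independent random codebooks, user $k$ achieves $1/T$ times the mutual information between its own data and its own outputs. The data of different segments are independent, so this rate satisfies
\begin{equation}\label{eq:rate}
TR_k\ge\sum_j\Imu(\sv_{k,j};\yv_{k,j})\ge\sum_j\Bigl[m_j\,\E\log\frac{1+|a_{k,j}|^2}{\sigma_{k,j}^2}-\log(1+m_j\E|a_{k,j}|^2)\Bigr]^+ .
\end{equation}

\subsection{Proof of the lower bound in Theorem~\ref{thm:gap}}
Here $K=1$. We may assume $PN_P\ge1$, since otherwise $F<\log2$. By Lemma~\ref{lem:phi}(a), some $\ell\le\ell_\star$ satisfies $\frac\ell T\log(1+P)+\phi_\ell\le\Delta+2$. Use $\ell$ segments, some possibly empty, with
\[
m_j=\Bigl\lfloor\frac{2^{j-\ell}N}{1+\nu\phi_j}\Bigr\rfloor=\bigl\lfloor2^{j-\ell}Ne^{-\phi_{j+1}}\bigr\rfloor\quad(j<\ell),\qquad m_\ell=T-\sum_{j<\ell}m_j .
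\]
Note that $m_1\le\dots\le m_{\ell-1}$ and $\sum_{j<\ell}m_j\le N-1$. Take $\wv_j=\uv_j$, $q=P/2$, and $p_j=p=\min\{1,TP/(2N)\}$ for $j<\ell$. The expected energy is at most $Tq+Np\le TP$. Also $\sigma_j^2\le2$, $g(p)\le1/2$ and $Ng(p)\ge N_P/4$.

Put $L_j=\phi_j+(\ell-j+1)\log2$. We claim that
\begin{equation}\label{eq:beam}
\E\log|\uv_j^\Hm\hv|^2\ge\log(Ng(p))-L_j-2 .
\end{equation}
A unit exponential variable has expected logarithm $-\gamma_0$, where $\gamma_0<0.58$ is Euler's constant. By concavity, an average of such variables has expected logarithm at least $-\gamma_0$. For $j=1$ we have $\uv_1=\ev_1$, and \eqref{eq:beam} holds because $\phi_1=\log N$.

Let $j\ge2$. If $m_{j-1}\ge2$, then (ii), subharmonicity of $\log|\cdot|$, and (i) give
\[
\E\log|\uv_j^\Hm\hv|^2\ge\E\log\|\fv_j\|^2\ge\log\bigl(g(p)(m_{j-1}-1)\bigr)-\gamma_0\ge\log\bigl(g(p)(m_{j-1}+1)\bigr)-2 .
\]
If $m_{j-1}\le1$, then $\uv_j=\ev_1$, and the first expression is again at least the last. Since $m_{j-1}+1\ge Ne^{-L_j}$, the claim follows.

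For $j<\ell$ we have $m_j/T\le2^{j-\ell}$ and $m_j\phi_j/T\le2^{j-\ell}$. Therefore
\[
\sum_{j=1}^\ell\frac{m_j}TL_j\le\phi_\ell+\log2+\sum_{i\ge1}2^{-i}\bigl(1+(i+1)\log2\bigr)=\phi_\ell+1+4\log2 .
\]
Finally, $\E|a_j|^2\le qN$, so each subtracted term in \eqref{eq:rate} is at most $\log(1+P)+2\log T$. Also $2\ell\log T\le4T/e$. Altogether,
\[
C\ge\log\frac{PN_P}{16}-\phi_\ell-\frac\ell T\log(1+P)-3-4\log2-\frac4e\ge\log(PN_P)-\Delta-12.1 .
\]
Since $\log(PN_P)\ge\log(1+PN_P)-\log2$, this proves $C\ge F-13$.

\subsection{Proof of the lower bound in Theorem~\ref{thm:exact}}
Fix an admissible profile $p$. Adding a small positive constant to $p$ lowers $\Phi(p)$ by an arbitrarily small amount at most. So we may assume that $p$ is bounded away from zero. Fix $0<q<(P-\beta\int p)/K$.

Put $J=m=\lfloor\sqrt N\rfloor-K$. Use $J$ segments of length $m$, each followed by $K$ calibration slots, and a last segment of length $T-J(m+K)$. Define the pilot powers by $g(p_j)=J\int_{(j-1)/J}^{j/J}g(p)$. Jensen's inequality gives
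\begin{equation}\label{eq:jen}
\sum_{j\le J}p_j\le J\!\int\! p,\qquad\sum_{j\le J}\log(1+p_j)\le J\!\int\!\log(1+p).
\end{equation}
By (i),
\[
\gamma_j:=\E\|\fv_{k,j+1}\|^2=(m-K)J\,G(j/J)=(1-o(1))N\,G(j/J),\qquad1\le j\le J .
\]
In particular $\gamma_j\to\infty$. Here and below, all estimates are uniform in $j$.

In segment $1$ use the beam $\ev_1$ for every user. The calibration slots serve to cancel the interference between users in later segments. Consider those after segment $j$, and write $\uv_l=\uv_{l,j+1}$, $\gamma=\gamma_j$ and $b_{kl}=\uv_l^\Hm\hv_k$. In the $l$th slot the transmitter sends $N^{1/8}\uv_l$. From the feedback it obtains $\hat b_{kl}$, equal to $b_{kl}$ plus Gaussian noise of variance $N^{-1/4}$. In segment $j+1$ it uses the beams
\[
\wv_l=\uv_l-\gamma^{-1/2}\sum_{i\ne l}\overline{\hat b_{il}}\,\uv_i .
\]

By (iii), $b_{kl}$ and $\hat b_{kl}$ are bounded in $L^4$ for $k\ne l$. By (i), $\E(\|\fv_{k,j+1}\|^2-\gamma)^4\le3\gamma^2+6\gamma$. Together with (ii) and $|\sqrt x-\sqrt\gamma|\le|x-\gamma|/\sqrt\gamma$, this shows that $b_{kk}-\sqrt\gamma$ is bounded in $L^4$. Now
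\begin{align*}
\wv_k^\Hm\hv_k&=b_{kk}-\gamma^{-1/2}\sum_{i\ne k}\hat b_{ik}b_{ki},\\
\wv_l^\Hm\hv_k&=(b_{kl}-\hat b_{kl})-\gamma^{-1/2}\Bigl[\hat b_{kl}(b_{kk}-\sqrt\gamma)+\sum_{i\ne k,l}\hat b_{il}b_{ki}\Bigr]\qquad(l\ne k).
\end{align*}
By the Cauchy--Schwarz inequality,
\[
\E|\wv_k^\Hm\hv_k-\sqrt\gamma|^2=O(1),\qquad\E|\wv_l^\Hm\hv_k|^2=o(1)\ \ (l\ne k),\qquad\E\|\wv_l\|^2=1+o(1).
\]
The expected energy of the block is thus at most
\[
KqT(1+o(1))+mJ\!\int\! p+JKN^{1/4},
\]
which is below $TP$ for large $N$.

Chebyshev's inequality gives $|\wv_k^\Hm\hv_k|\ge\sqrt\gamma-\gamma^{1/4}$ with probability $1-O(\gamma^{-1/2})$. Hence
\[
\E\log(1+|a_{k,j+1}|^2)\ge\log(q\gamma_j)-o(1),\qquad\sigma_{k,j+1}^2=1+p_{j+1}+o(1).
\]
The subtracted terms in \eqref{eq:rate} total $O(\sqrt N\log T)=o(T)$. Dropping segment $1$, we get
\[
TR_k\ge m\sum_{j=1}^{J-1}\log(q\gamma_j)+\bigl(T-J(m+K)\bigr)\log(q\gamma_J)-m\sum_{j\le J}\log(1+p_j)-o(T).
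\]
The first two terms cover all but $O(\sqrt N)$ slots, and $mJ/T\to\beta$. Since $G$ is nondecreasing and at most $1$, we have $\sum_{j=1}^{J-1}\log G(j/J)\ge J\int\log G$. With \eqref{eq:jen}, this yields
\[
R_k\ge\log N+\log q+\beta\!\int\!\log G+(1-\beta)\log G(1)-\beta\!\int\!\log(1+p)-o(1).
\]
Sum over $k$, let $q\uparrow(P-\beta\int p)/K$, and take the supremum over $p$. This gives the lower bound on $\Cbc$. Since $\Cbc\le\Cco$, Theorem~\ref{thm:exact} is proved.

\section{Conclusion and discussion}\label{sec:concl}

With output feedback, antennas beyond the coherence length give no gain in capacity. At fixed power and for long blocks, antennas beyond $2T/3$ give only a vanishing gain, and so does cooperation among a fixed number of users.

\subsection{Comparison with previous bounds}
The factor $2$ in \eqref{eq:old} is the price of a genie that reports the norm of the channel estimate at every time. The adaptive rotation removes the need for that genie. The term $\log\log N$ in \eqref{eq:old} is the price of dedicated training. A slot without data loses about $\log N$ nats, whereas a superimposed pilot of power $p$ loses only about $\log(1+p)$ nats to interference.

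\subsection{What remains open}
We have not found the exact capacity for finite parameters, and the constants in Theorem~\ref{thm:gap} are not optimized. Theorem~\ref{thm:gap} concerns one user. For $K\ge2$, our matching bounds require $P$ and $K$ to be fixed.

\appendices

\section{Proof of Lemma~\ref{lem:block}}\label{app:block}

Consider a code over $L$ blocks, with message $w$ and block outputs $Y_1,\dots,Y_L$. Let $B$ be independent and uniform on $\{1,\dots,L\}$, and put $U=(B,w,Y_1,\dots,Y_{B-1})$. The inputs of block $B$ form a block strategy, and
\[
\Imu(w;Y_1,\dots,Y_L)\le\sum_b\Imu(w,Y_1,\dots,Y_{b-1};Y_b)=L\,\Imu(U;Y_B\mid B)\le L\,\Imu(U;Y_B).
\]
Fano's inequality gives the first assertion.

Given $\Fc_t$, the inputs $\xv_1,\dots,\xv_t$ are known. By Bayes' rule, the posterior density of the fading is proportional to
\[
\prod_k\exp\Bigl(-\|\hv_k\|^2-\sum_{i\le t}|y_{k,i}-\xv_i^\Hm\hv_k|^2\Bigr).
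\]
So the $\hv_k$ are conditionally independent Gaussian vectors with covariance $(I+S_t)^{-1}$ (cf.~\cite[Lemma~1]{Chen}). Given $\Fc_{t-1}$, the $K$ outputs at time $t$ are therefore independent Gaussian variables of variance
\[
1+\xv_t^\Hm(I+S_{t-1})^{-1}\xv_t=\frac{\det(I+S_t)}{\det(I+S_{t-1})}.
\]
The chain rule for $\hen(\yv\mid U)$ gives \eqref{eq:mi}. The identity $M=\E\|\hat\hv_k(t)\|^2+\E\tr(I+S_t)^{-1}$ gives \eqref{eq:gain}. Conditioning the channel equation on $\Fc_t$ gives \eqref{eq:smooth}. Finally, conditional independence gives $\hat\hv_k(t)^\Hm\hat\hv_l(t)=\E[\hv_k^\Hm\hv_l\mid\Fc_t]$ for $k\neq l$. Since $\E|\hv_k^\Hm\hv_l|^2=M$, \eqref{eq:orth} follows.

\section{Proofs of Lemmas~\ref{lem:ent} and~\ref{lem:phi}}\label{app:two}

\subsection{Proof of Lemma~\ref{lem:ent}}
Use the test density proportional to $(1+\|\vv\|^2/m)^{-m-1}$. Its normalizing constant is
\[
\frac{(\pi m)^m}{(m-1)!}\int_0^\infty\frac{x^{m-1}}{(1+x)^{m+1}}\,dx=\frac{(\pi m)^m}{m!}\le(\pi e)^m .
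\]

\subsection{Proof of Lemma~\ref{lem:phi}}
(a) Nonnegativity is clear, and monotonicity follows from $\log(1+\nu x)\le x$. The bound $\log(1+x)\le x/2+0.2$ gives $\phi_\ell\le2^{1-\ell}\log N+0.4$. Since $N<(\ell_\star+1)^2$,
\[
\phi_{\ell_\star}\le2^{2-\ell_\star}\log(\ell_\star+1)+0.4\le2\log2+0.4<2 .
\]

(b) Put $a_0=T+\log N$ and $a_j=\log(N/n_j)$, so that $a_0\ge a_1\ge\dots\ge a_J\ge0$. Define
\[
E_j=\sum_{i=1}^j\frac{t_i-1}T(a_{i-1}-a_i)\ge0,\qquad\Lambda_j=a_j+E_j .
\]
Summation by parts gives $\sum_ta(t)=T\Lambda_J$. We show by induction that $\Lambda_j\ge\phi_j$. Since $a_0-a_1\ge T$ and $\log n_1\le t_1-1$, we have $\Lambda_1\ge a_1+t_1-1\ge\log N$.

For $1\le j<J$, write $a=a_{j+1}$ and $d=a_j-a_{j+1}$, so that $\Lambda_j=a+E_j+d$. Since $t_{j+1}-1\ge n_{j+1}=Ne^{-a}$, we have $\Lambda_{j+1}\ge a+E_j+\nu e^{-a}d$. Hence
\[
e^{\Lambda_{j+1}}\ge e^{a+E_j}(1+\nu e^{-a}d)\ge1+a+E_j+\nu d\ge1+\nu\Lambda_j ,
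\]
which completes the induction.

\section{Proof of Lemma~\ref{lem:rate}}\label{app:rate}

Let $\yv=a\sv+\nv+\zv$. Then $\hen(\yv)\ge\hen(\yv\mid a,\nv)=m\,\E\log\bigl(\pi e(1+|a|^2)\bigr)$. Also $\E[\yv\yv^\Hm\mid\sv]\preceq\sigma^2I+\E[|a|^2]\,\sv\sv^\Hm$. The Gaussian entropy bound and Jensen's inequality give
\[
\hen(\yv\mid\sv)\le m\log(\pi e\sigma^2)+\log\bigl(1+m\E|a|^2/\sigma^2\bigr).
\]
Subtract, and use $\sigma^2\ge1$.

\section{Proof of Proposition~\ref{prop:closed}}\label{app:closed}

Change variables to $\tau=\beta\theta$, extend $p$ by zero to $\tau\in(\beta,1]$, and put $B(\tau)=\int_0^\tau g(p)$. From now on all integrals without limits are in $\tau$. For any $\mu>0$, the inequality $\log x\le\mu x-1-\log\mu$ turns \eqref{eq:Phi} into
\begin{equation}\label{eq:dual}
\Phi(p)+\log\beta\le\mu P-1-\log\mu+V_\mu(p),\qquad V_\mu(p)=\int\bigl[\log B-\log(1+p)-\mu p\bigr].
\end{equation}
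Equality holds when $P-\int p=1/\mu$. We now maximize $V_\mu$.

\subsection{The candidate profile}
Put $Z=\int_0^\infty e^{-v-\mu v^2}dv\le1$ and $D=3+\mu+2\mu Z$. For $v\ge0$, define
\[
A(v)=\frac{(1+v)e^{-v-\mu v^2}}D,\qquad\tau(v)=\int_v^\infty\bigl(1+2\mu(1+x)\bigr)A(x)\,dx .
\]
Integration by parts gives $\tau_0:=\tau(0)=(2+2\mu Z)/D$. Since $Z\le1$, we have $\tau_0\le2/3\le\beta$. Let $p_\mu$ be the inverse of $v\mapsto\tau(v)$ on $(0,\tau_0]$, and zero elsewhere. Let $B_\mu$ be the corresponding function $B$.

Differentiation gives $A'(v)=g(v)\tau'(v)$. Hence $B_\mu(\tau(v))=A(v)$, and $B_\mu=1/D$ on $[\tau_0,1]$. Put $\Psi(\tau)=\int_\tau^11/B_\mu$. Then $\Psi(\tau_0)=(1-\tau_0)D=1+\mu$, and $\frac{d}{dv}\Psi(\tau(v))=1+2\mu(1+v)$. Therefore
\begin{equation}\label{eq:kkt}
\Psi=(1+p_\mu)+\mu(1+p_\mu)^2\ \text{ on }(0,\tau_0],\qquad\Psi\le1+\mu\ \text{ on }[\tau_0,1].
\end{equation}
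By Tonelli's theorem, $\int g(p)\Psi=\int B/B_\mu$ for every profile $p$. For $p=p_\mu$, this and \eqref{eq:kkt} give
\begin{equation}\label{eq:one}
\int p_\mu(1+\mu+\mu p_\mu)=1 .
\end{equation}
The integrand of $V_\mu(p_\mu)$ equals $-\log D-p_\mu(1+\mu+\mu p_\mu)$. Thus $p_\mu$ and $\log B_\mu$ are integrable, and $V_\mu(p_\mu)=-1-\log D$.

\subsection{Optimality}
For any admissible $p$, the bound $\log B\le\log B_\mu+B/B_\mu-1$ gives
\[
V_\mu(p)\le\int\log B_\mu-1+\int\bigl[g(p)\Psi-\log(1+p)-\mu p\bigr],
\]
with equality at $p=p_\mu$. The derivative of the last integrand in $p$ has the sign of $\Psi-(1+p)-\mu(1+p)^2$. By \eqref{eq:kkt}, $p_\mu$ maximizes that integrand pointwise. Hence $V_\mu(p)\le-1-\log D$, and \eqref{eq:dual} yields
\begin{equation}\label{eq:cstar}
c(P,\beta)+\log\beta\le\mu P-2-\log\mu-\log D\qquad\text{for all }\mu>0 .
\end{equation}
The function $\mu\mapsto1/\mu+\int p_\mu=1/\mu+\int_0^\infty\tau(v)\,dv$ is continuous. By \eqref{eq:one} it lies between $1/\mu$ and $2/\mu$. So it equals $P$ for some $\mu\in[1/P,2/P]$. For this $\mu$ the profile $p_\mu$ is admissible, and equality holds in \eqref{eq:dual} and \eqref{eq:cstar}. This proves the formula for $c^\star(P)$. The statement about $C$ follows from Theorem~\ref{thm:exact}, applied along subsequences on which $N/T$ converges.

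It remains to find the two limits. We may restrict the minimum to $\mu\in[1/P,2/P]$. As $P\to\infty$, $D\to3$ uniformly on this interval, and the minimum of $\mu P-\log\mu$ is $1+\log P$. As $P\to0$, $D/\mu\to1$ uniformly on it, and the minimum of $\mu P-2\log\mu$ is $2+\log(P^2/4)$. Both limits follow.

\end{document}
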